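\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HD}{\operatorname{HD}}
\newcommand{\conv}{\operatorname{conv}}

\title{Hadwiger--Debrunner numbers from stair-convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Hadwiger--Debrunner number $\HD_d(p,q)$ is the least number of points that suffices to pierce every finite family of compact convex sets in $\R^d$ in which any $p$ members include $q$ with a common point. Using hypergraph containers and random sampling, Chen, Ge and Shu proved that $\HD_d(p,q)\ge p^{(q+d-2)/(q-1)+o(1)}$ for all fixed $q>d\ge2$. We give a short, explicit and self-contained proof of the stronger bound
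\[
\HD_d(p,q)=\Omega_{d,q}\bigl(p^{k/(k-1)}\bigr),\qquad k=\Bigl\lceil\frac{q-1}{d-1}\Bigr\rceil .
\]
For example, $\HD_2(2n+1,3)\ge n^2/3$ for $n\ge3$. The sets are convex hulls of stair-convex sets indexed by words, and the $(p,q)$-property comes from the pigeonhole principle.
\end{abstract}

\section{Introduction}

By \emph{Helly's theorem} \cite{Helly}, one point pierces a finite family of convex sets in $\R^d$ as soon as every $d+1$ members intersect. Hadwiger and Debrunner \cite{HD} asked what survives under the weaker \emph{$(p,q)$-property}: the family has at least $p$ members, and any $p$ of them include $q$ with a common point. Alon and Kleitman \cite{AK} showed that for $p\ge q>d$, a finite family of nonempty compact convex sets in $\R^d$ with this property can be pierced by a number of points bounded in terms of $d,p,q$. The best such bound is the \emph{Hadwiger--Debrunner number} $\HD_d(p,q)$.

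Fix $d$ and $q$ and let $p\to\infty$. Keller, Smorodinsky and Tardos \cite{KST} proved the upper bound $p^{d(q-1)/(q-d)+o(1)}$. Lower bounds with exponent greater than $1$ were obtained by Keller and Smorodinsky \cite{KS,KS2} and by Roche-Newton \cite{RN}. Chen, Ge and Shu \cite[Theorem~1.1]{CGS} then proved that
\begin{equation}\label{eq:CGS}
\HD_d(p,q)\ge p^{\frac{q+d-2}{q-1}+o(1)}\qquad\text{for all fixed } q>d\ge2 .
\end{equation}
Their proof establishes a supersaturation estimate for a family of hyperplanes, iterates the container theorem of Campos and Samotij \cite{CS}, and passes to a random subfamily. Keller \cite{Keller} raised the exponent to $\frac{q-1}{q-d}-o(1)$ with random slabs, again by iterating a container theorem. For $d\ge3$, the elementary weak $\varepsilon$-net construction of Bhore, Browne and Zheng \cite{BBZ} gives an exponent $\gamma_d=\sqrt{d/2}+O(1)$ with $\gamma_d\ge3/2$. This implies \eqref{eq:CGS} for many pairs $(d,q)$, including all those with $d\ge7$, but not in the plane or, for instance, for $(d,q)=(3,4)$.

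In this paper we prove \eqref{eq:CGS} for all $d$ and $q$ by one explicit construction. The proof consists of three short inductions. It uses no containers, no probability and no outside results.

\bigskip
\noindent\textbf{Notation. }We write $[n]=\{1,\dots,n\}$. A \emph{grid} is a product $X_1\times\dots\times X_d$ of nonempty finite linearly ordered sets. If $A$ is a subset of a grid with $d\ge2$ and $t\in X_d$, then $A(t)=\{x:(x,t)\in A\}$ is the \emph{slice} of $A$ at \emph{level} $t$. Intervals of an ordered set may be empty.

\bigskip
\noindent\textbf{Stair-convex construction. }Our bound has a larger exponent than \eqref{eq:CGS} for every $d$ and $q$.

\begin{theorem}\label{thm:main}
Fix integers $q>d\ge2$ and let $k=\lceil (q-1)/(d-1)\rceil$. Then
\[
\HD_d(p,q)=\Omega_{d,q}\bigl(p^{k/(k-1)}\bigr).
\]
In particular, $\HD_d(p,q)\ge p^{\frac{q+d-2}{q-1}}$ for all sufficiently large $p$.
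\end{theorem}

In the plane this reads $\HD_2(p,q)=\Omega_q(p^{(q-1)/(q-2)})$, which is Keller's bound without its polylogarithmic loss. As in \cite{KS,CGS,Keller}, we bound the piercing number by exhibiting a large family in which each point lies in few members.

\begin{theorem}\label{thm:family}
Let $d\ge2$ and $k,n\ge1$ be integers, and put $r=k(d-1)$. There are $n^k$ distinct convex polytopes in $\R^d$ such that
\begin{enumerate}
\item[\textup{(i)}] no point lies in more than $r+1$ of them;
\item[\textup{(ii)}] any $rn^{k-1}+1$ of them include $r+1$ with a common point.
\end{enumerate}
\end{theorem}

The polytopes are indexed by the words in $[n]^k$. We first build them as subsets of a grid whose points are $d$-tuples of words. Each grid point describes a walk of $r$ steps, which turns each of its $d$ words into the next, one letter at a time. The point is placed only in sets indexed by words on its walk, which gives (i). Any collection of more than $rn^{k-1}$ words contains a walk in which every step decreases a letter, which gives (ii). Finally, the sets are stair-convex, so after the grid is stretched we can take convex hulls without creating new intersections.

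The ingredients have earlier sources. Stair-convexity and stretched grids were introduced by Bukh, Matou\v{s}ek and Nivasch \cite{BMN}. Lemma~\ref{lem:stretch} is a variant of their transference principle and of its form for several sets due to Bukh, Loh and Nivasch \cite[Lemma~4.14]{BLN}. Reading a word forwards on one axis and backwards on another is the digit-reversal device of van der Corput, used for rectangles by Pach and Tardos \cite{PT}. The deletion argument in Lemma~\ref{lem:walk} is that of Perles for zigzag paths, which F\"uredi, Jiang, Kostochka, Mubayi and Verstra\"ete \cite{FJKMV} extended to hypergraphs. Our contribution is the family of sets in Section~\ref{sec:construction}.

\section{Stair-convex Sets and Convex Hulls}\label{sec:stair}

In this section we reduce the problem to one about subsets of a grid. We use the description of stair-convexity by slices \cite{BMN} as our definition.

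Let $A\subseteq X_1\times\dots\times X_d$. For $d=1$, the set $A$ is \emph{stair-convex} if it is an interval. For $d\ge2$, it is \emph{stair-convex} if all its slices are stair-convex and
\[
A(s)\subseteq A(t)\quad\text{whenever $s\le t$ and $A$ has a point at level $t$ or higher.}
\]
Thus the slices grow until the top level of $A$ is reached. Singletons, for example, are stair-convex.

\begin{lemma}\label{lem:stretch}
For every grid $X=X_1\times\dots\times X_d$ there is a map $\phi:X\to\R^d$ such that stair-convex sets $A_1,\dots,A_m\subseteq X$ have a common point if and only if $\conv\phi(A_1),\dots,\conv\phi(A_m)$ have a common point.
\end{lemma}

\begin{proof}
The ``only if'' part holds for every map. For the converse we use induction on $d$, identifying $X_d$ with $[N]$. For $d=1$ take $\phi(t)=t$. If some intervals with integer endpoints intersect, they all contain the largest left endpoint.

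Let $d\ge2$, let $\psi$ be the map for $X'=X_1\times\dots\times X_{d-1}$, and let $D$ be the diameter of $\psi(X')$. There are finitely many polytopes $\conv\psi(B)$ with $\emptyset\ne B\subseteq X'$. By compactness, there is an $\varepsilon>0$ such that whenever some of these polytopes are all within distance $\varepsilon$ of one point, they have a common point. Put $K=2+D/\varepsilon$ and
\[
\phi(x,t)=(\psi(x),K^t).
\]

Suppose that $(z,h)\in\R^{d-1}\times\R$ lies in every $\conv\phi(A_i)$. Let $t\in[N]$ be least with $h\le K^t$. Fix $i$ and write $(z,h)$ as a convex combination of points of $\phi(A_i)$. By the minimality of $t$, one of these points has level at least $t$, so $A_i(s)\subseteq A_i(t)$ for all $s\le t$. The points of level greater than $t$ have total weight at most $h/K^{t+1}\le1/K<1$. Hence $z$ is a convex combination of points of $\psi(X')$ in which all but at most $1/K$ of the weight is on $\psi(A_i(t))$. Moving the remaining weight to a point of $\psi(A_i(t))$ shows that $z$ is within distance $D/K<\varepsilon$ of $\conv\psi(A_i(t))$.

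The level $t$ does not depend on $i$, so the polytopes $\conv\psi(A_i(t))$ have a common point. By induction the slices $A_i(t)$ have a common point $x$, and then $(x,t)$ lies in every $A_i$.
\end{proof}

\section{Stair-convex Construction via Walks on Words}\label{sec:construction}

In this section we prove Theorems~\ref{thm:family} and~\ref{thm:main}. We define the sets and check that they are stair-convex in Section~\ref{sec:sets}, and we find their common points in Section~\ref{sec:walks}. Throughout, $r=k(d-1)$.

\subsection{The sets and their properties}\label{sec:sets}

Let $V=[n]^k$ be the set of words of length $k$. \emph{Direction $j$} means left to right if $j$ is even, and right to left if $j$ is odd. Let $\le_j$ be the lexicographic order on words read in direction $j$, and let $V_j$ be $V$ with this order. The words with prescribed first $i$ letters in direction $j$ form an interval of $V_j$. We work in the grid $V_1\times\dots\times V_d$.

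The \emph{$j$-sweep} from a word $a$ to a word $b$ is the sequence of $k+1$ words obtained by starting with $a$ and overwriting its letters with those of $b$, one at a time, in direction $j$. For $k=3$ and $j$ even it is
\[
a_1a_2a_3,\qquad b_1a_2a_3,\qquad b_1b_2a_3,\qquad b_1b_2b_3 .
\]
A grid point $x=(x_1,\dots,x_d)$ is a $d$-tuple of words. Its \emph{walk} follows the $2$-sweep from $x_1$ to $x_2$, then the $3$-sweep from $x_2$ to $x_3$, and so on until $x_d$. The walk has $r$ steps, so it visits at most $r+1$ words.

For $v\in V$, let $S_v$ be the set of grid points $x$ such that, for some $j\in\{2,\dots,d\}$,
\begin{equation}\label{eq:def}
v\text{ occurs in the $j$-sweep from $x_{j-1}$ to $x_j$,}\quad\text{and}\quad x_\ell\le_\ell v\ \text{ for all }\ell\ge j .
\end{equation}
Figure~\ref{fig:sets} shows the smallest interesting case.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.36]
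\foreach \va/\vb/\sh in {3/2/0,2/2/11,2/1/22}{
 \begin{scope}[shift={(\sh,0)}]
  \pgfmathsetmacro{\vcol}{3*(\vb-1)+\va}
  \pgfmathsetmacro{\vrow}{3*(\va-1)+\vb}
  \fill[black!25] ({\vcol-1},0) rectangle (\vcol,\vrow);
  \fill[black!25] ({3*\vb-3},{3*\va-3}) rectangle ({3*\vb},\vrow);
  \fill[black!25] (0,{\vrow-1}) rectangle (9,\vrow);
  \draw[black!40,very thin] (0,0) grid (9,9);
  \draw[step=3] (0,0) grid (9,9);
  \fill (5.5,3.5) circle (0.25);
  \node at (4.5,-1) {$S_{\va\vb}$};
 \end{scope}}
\end{tikzpicture}
\caption{Three of the sets for $d=k=2$ and $n=3$, with grid points drawn as cells. The columns are $11,21,31,12,\dots,33$ from the left, and the rows are $11,12,13,21,\dots,33$ from the bottom. The marked point $(32,21)$ has the walk $32,22,21$ and lies in all three sets.}
\label{fig:sets}
\end{figure}

\begin{lemma}\label{lem:stair}
Every $S_v$ is stair-convex.
\end{lemma}

\begin{proof}
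Fix $v$. For $2\le m\le d$, define $S^m\subseteq V_1\times\dots\times V_m$ in the same way as $S_v$, with $m$ in place of $d$, and let $S^1=\emptyset$. We prove by induction on $m$ that for every interval $J$ of $V_m$ containing $v$, the set
\[
T^m(J)=S^m\cup\{(x_1,\dots,x_m):x_m\in J\}
\]
is stair-convex. This suffices, since every grid point with $x_d=v$ lies in $S_v$, and so $S_v=T^d(\{v\})$.

For $m=1$ the set is the interval $J$. Let $m\ge2$. For $y\in V_m$, let $J_y$ be the set of words $u$ such that $v$ occurs in the $m$-sweep from $u$ to $y$. Separating the cases $j<m$ and $j=m$ in \eqref{eq:def}, we see that the slice of $T^m(J)$ at level $y$ is
\[
\begin{cases}
T^{m-1}(J_y)&\text{if $y$ is below $J$},\\
V_1\times\dots\times V_{m-1}=T^{m-1}(V)&\text{if $y\in J$},\\
\emptyset&\text{if $y$ is above $J$}.
\end{cases}
\]
Let $i$ be the length of the longest common initial segment of $y$ and $v$ in direction $m$. Then $J_y$ consists of the words that agree with $v$ in the other $k-i$ positions. These are the first $k-i$ positions in direction $m-1$, so $J_y$ is an interval of $V_{m-1}$ containing $v$. By induction, all the slices are stair-convex. As $y$ increases towards $v$ in $V_m$, the length $i$ cannot decrease, so $J_y$ grows. Hence the slices grow until the top of $J$ is reached.
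\end{proof}

\subsection{Decreasing walks}\label{sec:walks}

\begin{lemma}\label{lem:walk}
Every $I\subseteq V$ with $|I|>rn^{k-1}$ contains $r+1$ distinct words whose sets $S_v$ have a common point.
\end{lemma}

\begin{proof}
Let $i_s$ be the position overwritten at step $s$ of a walk. It is the same for all grid points: the sequence $i_1,\dots,i_r$ runs $1,\dots,k,k,\dots,1,1,\dots$. We claim that for $0\le s\le r$, every set $I$ of more than $sn^{k-1}$ words contains words $v_0,\dots,v_s$ such that each $v_t$, $1\le t\le s$, is obtained from $v_{t-1}$ by strictly decreasing the letter in position $i_t$.

This is trivial for $s=0$. For $s\ge1$, split $V$ into $n^{k-1}$ classes, each consisting of words that agree outside position $i_s$. In each class that meets $I$, delete from $I$ the word with the smallest letter in position $i_s$. More than $(s-1)n^{k-1}$ words remain, and by induction they include suitable $v_0,\dots,v_{s-1}$. Take $v_s$ to be the word deleted from the class of $v_{s-1}$. This proves the claim.

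Apply the claim with $s=r$ and put $x=(v_0,v_k,v_{2k},\dots,v_r)$. Each block of $k$ steps changes every position exactly once, in the order of the corresponding sweep, so the walk of $x$ is $v_0,v_1,\dots,v_r$. This sequence is strictly decreasing in each of the orders $\le_\ell$. Its terms are therefore distinct, and a term $v$ in the sweep from $x_{j-1}$ to $x_j$ satisfies $x_\ell\le_\ell v$ for all $\ell\ge j$. By \eqref{eq:def}, $x$ lies in $S_{v_0},\dots,S_{v_r}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
Take $\phi$ from Lemma~\ref{lem:stretch} for the grid $V_1\times\dots\times V_d$, and let $C_v=\conv\phi(S_v)$ for $v\in V$. By Lemmas~\ref{lem:stretch} and~\ref{lem:stair}, a collection of the $C_v$ has a common point exactly when the corresponding $S_v$ do. A grid point lies in $S_v$ only if its walk visits $v$, which proves (i). Lemma~\ref{lem:walk} proves (ii). Finally, if $u\ne v$, then the singleton $\{(v,\dots,v)\}$ meets $S_v$ and misses $S_u$. So $C_u\ne C_v$ by Lemma~\ref{lem:stretch}.
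\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The choice of $k$ gives $k\ge2$ and $r+1\ge q$. For large $p$, let $n$ be the largest integer with $rn^{k-1}<p$, so that $n=(1+o(1))(p/r)^{1/(k-1)}$. The family in Theorem~\ref{thm:family} then has $n^k\ge p$ members, and by (ii) it has the $(p,q)$-property. By (i),
\[
\HD_d(p,q)\ge\frac{n^k}{r+1}=\Omega_{d,q}\bigl(p^{k/(k-1)}\bigr).
\]
Since $k-1<\frac{q-1}{d-1}$, we have
\[
\frac{k}{k-1}=1+\frac1{k-1}>1+\frac{d-1}{q-1}=\frac{q+d-2}{q-1},
\]
and the second assertion follows.
\end{proof}

\section{Concluding Remark}

We first compare exponents. Our exponent $\frac{k}{k-1}$ is at most Keller's exponent $\frac{q-1}{q-d}$, with equality exactly when $d-1$ divides $q-1$. In that case, which includes every $q$ in the plane, Theorem~\ref{thm:main} improves the bound in \cite{Keller} by a factor of order $(\log p)^{3d+1}/\log\log p$. In the other cases Keller's bound is stronger. Our exponent never exceeds $2$, so we also do not recover all the further bounds that \cite{CGS} derives from general-position subsets of grids. For $d\ge3$ and large $q$, the bound of \cite{BBZ} is stronger than both ours and Keller's.

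When $d-1$ divides $q-1$, the construction is optimal for its method. By \cite[Proposition~2.3]{KST}, if a family of $N\ge2p$ convex sets in $\R^d$ has the $(p,q)$-property, then some point lies in $\Omega_{d,q}(N/p^{(q-1)/(q-d)})$ of its members. Together with Theorem~\ref{thm:family}, this shows that for such $d$ and $q$, the largest possible ratio of the size of a family with the $(p,q)$-property to the maximum number of members through a point is $\Theta_{d,q}(p^{(q-1)/(q-d)})$. We do not know an equally simple construction reaching this exponent when $d-1$ does not divide $q-1$. The first such case is $d=3$, $q=4$.

\end{document}
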